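\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,framed}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\hD}{\widehat{\mathcal{D}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RL}{\mathrm{RL}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\PCond}{\texttt{PCond}}
\newcommand{\tO}{\widetilde{O}}

\title{A Short Proof That Label-Invariant Properties Can Be Verified\\ With Pairwise Conditional Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

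\begin{abstract}
Biswas, Bun, Canonne and Sivakumar (ITCS 2026) showed that every label-invariant property of distributions over $N$ points has a tolerant interactive proof in which the verifier uses polylogarithmically many samples and pairwise conditional queries, and $\tO(\sqrt N)$ bits are exchanged. Their proof passes through several protocols for support size, a sampler for neighbourhoods, and a protocol that certifies the mass of a single point.

We give a short, self-contained proof that needs none of these. The prover repeatedly splits probability mass down a tree. The verifier follows some paths to its own samples and others at random according to the prover's numbers, and then compares endpoints of nearly equal claimed mass. Soundness comes from one application of Markov's inequality to a product of likelihood ratios. The parameters also improve. For constant accuracy, $\tO(\log N)$ oracle calls suffice, either with $O(\log^3N)$ bits in $O(\log N)$ rounds or with $\tO(\sqrt N)$ bits in two rounds.
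\end{abstract}

\tableofcontents

\section{Introduction}

Many basic questions about a distribution $\D$ over $[N]$, such as its entropy or its distance from uniform, do not depend on the names of the points. These \emph{label-invariant} questions can require $\Omega(N/\log N)$ samples to answer \cite{VV11}. Chiesa and Gur \cite{CG18} proposed letting the tester consult a prover who knows $\D$ but may lie. Herman and Rothblum \cite{HR22,HR23} then showed that $\tO(\sqrt N)$ samples and bits of communication suffice for every label-invariant property. With samples alone one cannot go much further, since even verifying uniformity takes $\Omega(\sqrt N)$ of them \cite{CG18}.

Biswas, Bun, Canonne and Sivakumar \cite{BBCS26} got past this barrier by giving the verifier a \emph{pairwise conditional} ($\PCond$) oracle \cite{CRS15}, which samples from $\D$ conditioned on any two chosen points. Without a prover, some label-invariant properties still need $\Omega(N^{1/3})$ oracle calls. Their main theorem says that, with a prover, polylogarithmically many calls suffice for all such properties.

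The difficulty is that the oracle reveals only \emph{ratios} of probabilities, so it does not notice a prover who scales all of its claims by a common factor. In \cite{BBCS26} the scale is fixed by certifying the mass of one point in each heavy bucket of probabilities, and most of the proof is devoted to that task. This suggests the following question.

\begin{framed}
\noindent\emph{Can the verifier fix the scale of the prover's claims without certifying the mass of any particular point?}
\end{framed}

\subsection{Our Results}

We show that it can. The result is one protocol, whose analysis uses only the inequalities of Markov, Hoeffding and Cauchy--Schwarz.

\begin{theorem}[Informal Version of Theorem~\ref{thm:main}]
For every $d\ge1$ there is a $d$-round protocol in which a verifier with $\PCond$ access to $\D$ either rejects or learns $\D$ to within distance $\eps$, up to relabelling. The honest prover is unlikely to be rejected. The verifier makes $\tO(\log N)\cdot\poly(1/\eps)$ oracle calls, and $O(dN^{1/d}\log^2N)\cdot\poly(1/\eps)$ bits are exchanged.
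\end{theorem}

This implies the main theorem of \cite{BBCS26} in both of its forms: the one for histograms (their Theorem~5.3, our Corollary~\ref{cor:hist}) and the one for tolerant verification (their Theorem~1.2, our Corollary~\ref{cor:tol}). Table~\ref{tab} compares the costs. Its last two rows answer two questions from Section~6 of \cite{BBCS26}: constantly many rounds suffice, and with a $\PCond$ oracle the communication can be far below $\sqrt N$.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
 & Samples and Queries & Communication & Rounds\\
\midrule
\cite[Theorem 5.3]{BBCS26} & $\tO(\log^4N)$ & $\tO(\sqrt N)$ & $\tO(\log N)$\\
Theorem~\ref{thm:main}, $d=2$ & $\tO(\log N)$ & $\tO(\sqrt N)$ & $2$\\
Theorem~\ref{thm:main}, $d=\lceil\log_2N\rceil$ & $\tO(\log N)$ & $O(\log^3N)$ & $\lceil\log_2N\rceil$\\
\bottomrule
\end{tabular}
\caption{Verifying label-invariant properties with a $\PCond$ oracle. Factors of $\poly(1/\eps)$ are suppressed. Our round counts do not depend on $\eps$.}
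\label{tab}
\end{table}

The whole proof consists of Lemma~\ref{lem:count}, Lemma~\ref{lem:bet} and Section~\ref{sec:main}. So that the separation between testing and verification is also self-contained, Section~\ref{sec:lb} reproves the $\Omega(N^{1/3})$ lower bound. Nothing else depends on that section.

\subsection{Technical Overview}

\paragraph{Claims Made In Advance:} Put the domain at the leaves of a tree. Starting from the root, the prover says how the mass of the current node divides among its children, and only then learns which child comes next. On reaching a leaf, the verifier holds a claim about its mass. The verifier steers in one of two ways. A \emph{sample walk} heads for a hidden sample $x\sim\D$ and ends with a claim $p$. A \emph{probe walk} moves at random according to the prover's own numbers and ends at a point $y$ with a claim $q$. Whatever the prover does,
\[
a=p/\D[x]\quad\text{and}\quad b=\D[y]/q\qquad\text{satisfy}\qquad \E[a]\le1\quad\text{and}\quad\E[b]\le1 .
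\]
On average, then, the prover cannot overstate the mass of a sample or understate the mass of a probe.

\paragraph{Comparing Samples With Probes:} The verifier runs many walks of each kind and pairs samples with probes so that $p\approx q$. Against an honest prover almost all walks get paired, since both kinds end at (nearly) $\D$-distributed points. For each pair, the oracle is used to check that $\D[y]\gtrsim\D[x]$, which says that $b\gtrsim1/a$. Now $a$ and $1/a$ both average at most about $1$. But $a+1/a\ge2$, with equality only at $a=1$. Hence most claims about the samples are nearly correct, and such claims determine $\D$ approximately, up to relabelling. To make this hold with good probability when all walks run in parallel, we bound the product of all the factors $(1+a)/2$ and $(1+b)/2$.

\subsection{Other Related Work}

\paragraph{Interactive Proofs For Distributions:} The closest work is \cite{BBCS26}, and we know of no other proof of its main theorem. We keep from it the idea of checking claimed masses by comparisons within a bucket. Asking the prover for the masses of the verifier's samples goes back to \cite{HR22,HR23}. Chiesa and Gur \cite{CG18} have the prover send the whole distribution, and then run an identity test. Herman and Rothblum \cite{HR25} shorten that message to a cryptographic commitment to a tree of partial sums. Our tree plays a similar role without cryptography, so the prover is free to answer different walks inconsistently. Recent papers on farness and zero knowledge \cite{CPSTY26} and on privacy \cite{DDTZ26} study other questions about verifiers with sample access.

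\paragraph{Sampling With An Untrusted Prover:} Splitting a claimed sum recursively is the pattern of the sum-check protocol \cite{LFKN92}; see \cite{CLW25} for a use in sampling with two competing provers. Choosing children in proportion to claimed weights is a known way to emulate private coins \cite{GL20}. The bound $\E[b]\le1$ is the kind of guarantee that Holenstein and K\"unzler \cite{HK13} prove for their sampling protocol. Probe and sample walks are analogous to the set lower bound protocol of Goldwasser and Sipser \cite{GS86} and the set upper bound protocol of Fortnow \cite{For87}. Histograms of distributions given by circuits are verified in \cite{HMX10}. Bounding products of likelihood ratios is the classical method of testing by betting \cite{Vil39,Sha21}.

\paragraph{Testing With Conditional Samples:} Conditional oracles were introduced in \cite{CFGM13,CRS15}. The $\PCond$ identity tester of Canonne, Ron and Servedio \cite{CRS15} compares samples of $\D$ with samples of a known reference distribution that have similar reference mass. Our pairing step follows that pattern, but our analysis has to work without a fixed reference distribution.

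\section{Preliminaries}

\paragraph{General Notation} Throughout, $N\ge2$, and $\Delta([N])$ is the set of distributions over $[N]$. We write $\D[x]$ and $\D[S]$ for the mass of a point and of a set. Total variation distance is $\TV(\D,\D')=\frac12\|\D-\D'\|_1$, and $\TV(\D,\Pi)$ is its infimum over $\D'\in\Pi$.

\begin{definition}[Label Invariance And Relabelling Distance]
For a permutation $\pi$ of $[N]$, let $\D_\pi[x]=\D[\pi(x)]$. A property $\Pi\subseteq\Delta([N])$ is \emph{label-invariant} if $\D\in\Pi$ implies $\D_\pi\in\Pi$ for all $\pi$. The \emph{relabelling distance} is $\RL(\D,\D')=\min_\pi\TV(\D,\D'_\pi)$.
\end{definition}

\paragraph{Oracles And Proof Systems} The model is that of \cite{BBCS26}. A verifier with $\PCond$ access may draw samples from $\D$. It may also query a pair $\{x,y\}$, receiving $y$ with probability $\D[y]/(\D[x]+\D[y])$ and $x$ otherwise, or a failure symbol if both masses are zero. The prover knows $\D$ and sees the verifier's messages. A round is a (possibly empty) message from the verifier followed by the prover's reply. We count oracle calls, bits and rounds; running time is unrestricted.

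\subsection{Useful Tools}

We use Hoeffding's inequality in this form: the average of $k$ independent $\{0,1\}$-valued variables differs from its mean by more than $\gamma$ with probability at most $2e^{-2k\gamma^2}$.

The next lemma explains why approximate masses of a few samples determine $\D$ up to relabelling. Its first two parts are a form of the known relation between relabelling and earth-mover distances \cite{VV16,GR20}. For $t\in(0,1)$ and $p\in(0,1]$, put
\[
f_\D(t)=\bigl|\{x:\D[x]>t\}\bigr|,\qquad \varphi_p(t)=\frac{\mathbf 1[t<p]}{p}.
\]
Both functions have norm $1$ in $L^1(0,1)$.

\begin{lemma}[From Masses Of Samples To Relabelling Distance]\label{lem:count}
Let $\D,\D'\in\Delta([N])$ and $p,q\in(0,1]$, and let $x_1,\dots,x_m$ be independent samples from $\D$. Then:
\begin{enumerate}
\item[(a)] $\RL(\D,\D')=\frac12\|f_\D-f_{\D'}\|_1$;
\item[(b)] $\|\varphi_p-\varphi_q\|_1\le4|p-q|/(p+q)$;
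\item[(c)] $\E\,\bigl\|\frac1m\sum_i\varphi_{\D[x_i]}-f_\D\bigr\|_1\le(2+\sqrt{\ln N})/\sqrt m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For any $\pi$, the distance $\|\D-\D'_\pi\|_1$ is the integral over $t$ of the size of the symmetric difference of $\{x:\D[x]>t\}$ and $\{x:\D'_\pi[x]>t\}$. This size is at least $|f_\D(t)-f_{\D'}(t)|$. Equality holds for all $t$ if $\pi$ aligns the two distributions in sorted order, as one set then contains the other.

(b) For $p\le q$ the norm equals $2(q-p)/q$, and $q\ge(p+q)/2$.

(c) For fixed $t$, the variable $\varphi_{\D[x_i]}(t)$ has mean $f_\D(t)$ and lies in $[0,1/t]$, so its variance is at most $f_\D(t)/t$. The expected norm is therefore at most $m^{-1/2}\int_0^1\sqrt{f_\D(t)/t}\,dt$. The range $t<1/N$ contributes at most $2$ to the integral, because $f_\D\le N$. The rest contributes at most $\sqrt{\ln N}$, by Cauchy--Schwarz and $\|f_\D\|_1=1$.
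\end{proof}

\section{A Lower Bound For Testers Without A Prover}\label{sec:lb}

The hard instances below, and the observation that pair queries are useless on them, are from \cite{BBCS26}. We only replace their moment-matching step with the birthday bound.

\begin{theorem}[{\cite[Theorem 1.1]{BBCS26}}]
Let $N\ge64$ and $s=\lfloor N^{2/3}\rfloor$, and let $\Pi$ consist of the distributions that are uniform on some $s$ points. Any $\PCond$ tester that distinguishes $\D\in\Pi$ from $\TV(\D,\Pi)>1/2$ with error at most $1/3$ makes more than $N^{1/3}/200$ oracle calls.
\end{theorem}

\begin{proof}
Let $\D$ be uniform on a uniformly random set $S$ of size $n\in\{s,4s\}$. If $n=4s$, then $\TV(\D,\Pi)\ge3/4$. Consider a tester making $r\le N^{1/3}/200$ calls, and say that a point is \emph{new} until it is sampled or queried. Define an ideal oracle, which does not depend on $n$: each sample is a uniformly random new point, and each pair query is answered as if the earlier samples had equal masses and all other points had none.

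A call to the real oracle is \emph{bad} if it repeats an earlier sample or queries a new point of $S$. As long as no call is bad, the unsampled part of $S$ is a uniformly random set of new points of the appropriate size. So the next call is bad with probability at most $r/s+2\cdot4s/(N-2r)$, and if it is not bad, its answer has the ideal distribution. For either $n$, the real and ideal transcripts are thus within total variation distance $r^2/s+16rs/N<1/6$. The two acceptance probabilities therefore differ by less than $1/3$.
\end{proof}

\section{Collecting Claims Along A Tree}

Fix $d\ge1$ and let $B=\lceil N^{1/d}\rceil$. Fix a rooted tree whose leaves are the points of $[N]$, all at depth $d$, and whose nodes have at most $B$ children. Let $\D[u]$ be the total mass of the leaves below node $u$. To keep messages short, masses are claimed as integer \emph{weights}, in units of $1/M$.

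\begin{framed}
\begin{center}\textbf{Protocol 1: The Descent}\end{center}
\noindent\textbf{Common Input:} The tree, and positive integers $m$ and $M$.

\medskip\noindent
The verifier privately draws independent samples $x_1,\dots,x_m$ from $\D$. It starts $m$ \emph{sample walks} and $m$ \emph{probe walks} at the root, each with weight $M$. The following is repeated $d$ times, for all $2m$ walks in parallel.
\begin{enumerate}
\item \textbf{Prover:} For a walk at node $u$ with weight $w$, send nonnegative integers $w_v$, one for each child $v$ of $u$, that sum to $w$. (A malformed reply is read as giving all the weight to the first child.)
\item \textbf{Verifier:} Move the $i$-th sample walk to the child that leads to $x_i$. Move each probe walk, independently, to child $v$ with probability $w_v/w$. A walk that moves to $v$ takes the weight $w_v$. Announce the moves, unless they reach the leaves.
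\end{enumerate}
\textbf{Output:} The endpoints $x_i$ of the sample walks and $y_j$ of the probe walks, together with their \emph{claimed masses} $p_i$ and $q_j$, which are the final weights divided by $M$.
\end{framed}

\begin{lemma}[Product Bound]\label{lem:bet}
Let $a_i=p_i/\D[x_i]$ and $b_j=\D[y_j]/q_j$. For every prover,
\[
Z=\prod_{i=1}^m\frac{1+a_i}{2}\cdot\prod_{j=1}^m\frac{1+b_j}{2}\qquad\text{satisfies}\qquad\E[Z]\le1 .
\]
\end{lemma}

\begin{proof}
Give a walk at node $u$ with weight $w$ the ratio $R=w/(M\D[u])$ if it is a sample walk, and $R=M\D[u]/w$ if it is a probe walk. The denominators are positive with probability one. The product of $(1+R)/2$ over all walks starts at $1$ and ends at $Z$. It suffices to show that no step increases its expectation.

Condition on the messages sent and the coins tossed so far, up to and including the prover's latest splits. These depend on the samples only through the current nodes of the sample walks. So the $2m$ walks now move independently, and a sample walk at $u$ moves to $v$ with probability $\D[v]/\D[u]$. The expected new ratios of a sample walk and of a probe walk are, respectively,
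\[
\sum_{v:\,\D[v]>0}\frac{\D[v]}{\D[u]}\cdot\frac{w_v}{M\D[v]}\le\frac{w}{M\D[u]}
\qquad\text{and}\qquad
\sum_{v:\,w_v>0}\frac{w_v}{w}\cdot\frac{M\D[v]}{w_v}\le\frac{M\D[u]}{w}.
\]
Thus no factor increases in conditional expectation. By independence, neither does the product.
\end{proof}

\section{Verifying Label-Invariant Properties}\label{sec:main}

\begin{framed}
\begin{center}\textbf{Protocol 2: Learning $\D$ Up To Relabelling}\end{center}
\noindent\textbf{Common Input:} $N$, $d$ and $\eps\in(0,1)$. Set
\[
\gamma=\Bigl(\frac{\eps}{40}\Bigr)^2,\quad
M=\Bigl\lceil\frac{N}{\gamma^2}\Bigr\rceil,\quad
L=\Bigl\lceil\frac{\ln M}{\gamma}\Bigr\rceil,\quad
m=\Bigl\lceil\frac{L}{\gamma^2}\Bigr\rceil,\quad
k=\Bigl\lceil\frac{\ln m}{\gamma^2}\Bigr\rceil .
\]
The \emph{buckets} are the intervals $[e^{\gamma(\ell-1)}/\gamma,\ e^{\gamma\ell}/\gamma)$ for $\ell\in[L]$. They cover $[1/\gamma,M]$.
\begin{enumerate}
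\item \textbf{Descend.} Run Protocol 1. There is no further interaction.
\item \textbf{Pair.} Form as many disjoint pairs $(i,j)$ as possible, each consisting of a sample walk and a probe walk whose final weights lie in the same bucket. Let $U$ be the number of unpaired sample walks. Reject if $U>30\gamma m$.
\item \textbf{Compare.} For each pair $(i,j)$ with $x_i\ne y_j$, query $\{x_i,y_j\}$ a total of $k$ times. Reject if, for some pair, the fraction of answers equal to $y_j$ is below $\frac12-2\gamma$.
\item \textbf{Output.} Let $\hat f=\frac1m\sum_{i\text{ paired}}\varphi_{p_i}$. Output a $\hD\in\Delta([N])$ that minimises $\|f_{\hD}-\hat f\|_1$.
\end{enumerate}
\end{framed}

No query fails, because $\D[x_i]>0$. The minimiser exists by compactness and Lemma~\ref{lem:count}(a).

\begin{theorem}[Verified Learning Up To Relabelling]\label{thm:main}
For all $d\ge1$, $\eps\in(0,1)$ and $\D\in\Delta([N])$, Protocol 2 has the following guarantees.
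\begin{enumerate}
\item \textbf{Completeness:} With the honest prover, the verifier outputs a $\hD$ with $\RL(\D,\hD)\le\eps$ with probability at least $2/3$.
\item \textbf{Soundness:} With any prover, the verifier outputs a $\hD$ with $\RL(\D,\hD)>\eps$ with probability at most $1/3$.
\item \textbf{Complexity:} The verifier draws $O(\eps^{-6}\log(N/\eps))$ samples and makes $\tO(\eps^{-10}\log N)$ pair queries. There are $d$ rounds, and $O(dN^{1/d}\eps^{-6}\log^2(N/\eps))$ bits are exchanged.
\end{enumerate}
\end{theorem}

\begin{proof}
We show that the honest prover is rejected with probability at most $3/20$, and that no prover causes an output with $\RL(\D,\hD)>\eps$ with probability more than $3/20$. Items 1 and 2 follow. Note that $\sqrt\gamma\le1/40$.

Call Step 3 \emph{accurate} if, for every pair queried, the observed fraction is within $\gamma$ of $\D[y_j]/(\D[x_i]+\D[y_j])$. By Hoeffding's inequality and a union bound, this fails with probability at most $2me^{-2k\gamma^2}\le2/m\le1/20$, whatever the prover does.

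\medskip\noindent\textbf{Completeness:}
The honest prover rounds each $M\D[x]$ up or down to an integer $w(x)$ so that $\sum_xw(x)=M$, and always lets $w_v$ be the sum of $w(x)$ over the leaves below $v$. A walk that ends at $x$ then has weight $w(x)$. The $y_j$ are independent samples from $\Q=w/M$, independent of the $x_i$, and $\|\D-\Q\|_1\le N/M\le\gamma^2$.

Let $S_\ell$ be the set of points with $w(x)$ in bucket $\ell$. The set $S_0$ of remaining points has $\Q[S_0]\le N/(\gamma M)\le\gamma$. Let $X_\ell$ and $Y_\ell$ count the sample and probe walks that end in $S_\ell$, so that $U\le X_0+\sum_{\ell\ge1}|X_\ell-Y_\ell|$. The difference $X_\ell-Y_\ell$ has mean $m(\D[S_\ell]-\Q[S_\ell])$ and variance at most $m(\D[S_\ell]+\Q[S_\ell])$. Hence, using Cauchy--Schwarz,
\[
\E[U]\le m\Q[S_0]+m\|\D-\Q\|_1+\sum_{\ell=1}^L\sqrt{m(\D[S_\ell]+\Q[S_\ell])}
\le\gamma m+\gamma^2m+\sqrt{2mL}\le3\gamma m .
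\]
By Markov's inequality, Step 2 rejects with probability at most $1/10$.

A paired point $x$ has $|M\D[x]-w(x)|\le1\le\gamma w(x)$. So every pair satisfies
\[
\frac{\D[y_j]}{\D[x_i]}\ge e^{-\gamma}\cdot\frac{1-\gamma}{1+\gamma}\ge1-3\gamma,
\qquad\text{and hence}\qquad
\frac{\D[y_j]}{\D[x_i]+\D[y_j]}\ge\frac{1-3\gamma}{2-3\gamma}\ge\frac12-\gamma .
\]
Thus Step 3 does not reject when it is accurate. The total rejection probability is at most $3/20$.

\medskip\noindent\textbf{Soundness:}
Fix any prover, and let $g=\frac1m\sum_{i=1}^m\varphi_{\D[x_i]}$. Apply Markov's inequality to Lemma~\ref{lem:bet} and to Lemma~\ref{lem:count}(c). Except with probability $3/20$, Step 3 is accurate, $Z\le20$, and
\begin{equation}\label{eq:emp}
\|g-f_\D\|_1\le\frac{20(2+\sqrt{\ln N})}{\sqrt m}\le40\sqrt{\frac{\ln M}{m}}\le40\gamma^{3/2}\le\gamma .
\end{equation}
Assume that these three events occur and that the verifier does not reject. We show that $\RL(\D,\hD)\le\eps$.

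Consider a pair $(i,j)$. Either $x_i=y_j$ or the pair passed Step 3, so $\D[y_j]/(\D[x_i]+\D[y_j])\ge\frac12-3\gamma$. The two weights lie in the same bucket, so
\[
a_ib_j=\frac{p_i}{q_j}\cdot\frac{\D[y_j]}{\D[x_i]}\ge e^{-\gamma}\cdot\frac{1-6\gamma}{1+6\gamma}\ge1-13\gamma\ge e^{-14\gamma}.
\]
Measure the error of the claim $p_i$ by $\theta_i=\frac{|p_i-\D[x_i]|}{p_i+\D[x_i]}=\frac{|a_i-1|}{a_i+1}$. The pair contributes to $Z$ the factor
\[
\frac{(1+a_i)(1+b_j)}{4}\ \ge\ e^{-14\gamma}\cdot\frac{(1+a_i)(1+1/a_i)}{4}\ =\ \frac{e^{-14\gamma}}{1-\theta_i^2}\ \ge\ e^{\theta_i^2-14\gamma}.
\]
Each of the $2U$ unpaired walks contributes a factor of at least $1/2$. Taking logarithms in $Z\le20$, and using $U\le30\gamma m$ and $\ln20\le\gamma m$, we obtain
\[
\sum_{i\text{ paired}}\theta_i^2\le\ln20+14\gamma m+U\ln4\le64\gamma m .
\]
By Cauchy--Schwarz, $\sum_{i\text{ paired}}\theta_i\le8\sqrt\gamma\,m$. Lemma~\ref{lem:count}(b) and \eqref{eq:emp} now give
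\[
\|\hat f-f_\D\|_1\le\frac4m\sum_{i\text{ paired}}\theta_i+\frac Um+\|g-f_\D\|_1\le32\sqrt\gamma+31\gamma\le\eps .
\]
By the choice of $\hD$, we also have $\|f_{\hD}-\hat f\|_1\le\eps$. So $\RL(\D,\hD)=\frac12\|f_\D-f_{\hD}\|_1\le\eps$ by Lemma~\ref{lem:count}(a).

\medskip\noindent\textbf{Complexity:}
The verifier draws $m=O(\eps^{-6}\log(N/\eps))$ samples and makes at most $mk$ pair queries. In each of the $d$ rounds, each of the $2m$ walks costs $O(B\log M)$ bits.
\end{proof}

\subsection{Histograms And Tolerant Verification}

It remains to put the result in the two forms stated in \cite{BBCS26}. The \emph{$(N,\tau)$-histogram} of $\D$ lists the masses of the sets $\{x:\D[x]\le\tau/N\}$ and $\{x:\tau(1+\tau)^{j-1}/N<\D[x]\le\tau(1+\tau)^j/N\}$ for $j\ge1$. For such a list $h$, the distance $\RL(\D,h)$ is the infimum of $\RL(\D,\D')$ over the distributions $\D'$ with histogram $h$.

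\begin{corollary}[Succinct Histograms]\label{cor:hist}
Let $\tau'\in(0,0.1)$, $\tau=0.1\tau'$ and $d\ge1$. There is a protocol, with the costs of Theorem~\ref{thm:main} for $\eps=\tau$, in which the verifier rejects or outputs an $(N,\tau)$-histogram $h$. With the honest prover, it outputs an $h$ with $\RL(\D,h)\le0.1\tau'$ with probability at least $2/3$. With any prover, it outputs an $h$ with $\RL(\D,h)\ge\tau'$ with probability at most $1/3$.
\end{corollary}

\begin{proof}
Run Protocol 2 with $\eps=\tau$ and output the histogram $h$ of $\hD$. Then $\RL(\D,h)\le\RL(\D,\hD)$.
\end{proof}

\begin{corollary}[Tolerant Verification]\label{cor:tol}
Let $\Pi$ be label-invariant, $0\le\tau_c<\tau_f\le1$ and $d\ge1$. There is a protocol, with the costs of Theorem~\ref{thm:main} for $\eps=(\tau_f-\tau_c)/3$, such that the following holds. If $\TV(\D,\Pi)\le\tau_c$, the honest prover is accepted with probability at least $2/3$. If $\TV(\D,\Pi)\ge\tau_f$, every prover is rejected with probability at least $2/3$.
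\end{corollary}

\begin{proof}
Accept exactly when Protocol 2 outputs a $\hD$ with $\TV(\hD,\Pi)\le\tau_c+\eps$. Relabelling a distribution does not change its distance to $\Pi$, so $|\TV(\D,\Pi)-\TV(\hD,\Pi)|\le\RL(\D,\hD)$. The decision is therefore correct whenever $\RL(\D,\hD)\le\eps$.
\end{proof}

With either $d=2$ or $d=\lceil\log_2N\rceil$, these costs meet all the bounds of \cite[Theorems 1.2 and 5.3]{BBCS26} simultaneously.

\begin{remark}[Public Coins]
Theorem 5.3 of \cite{BBCS26} has ``public-coin'' in its heading, although the verifier there sends samples to the prover and keeps a random permutation secret. Our verifier may reveal every coin as it is tossed, since the proof of Lemma~\ref{lem:bet} conditions on all past coins. Only the unannounced parts of its samples must stay hidden. In both protocols the verifier's messages depend on its samples, so neither is public-coin in the stricter sense of \cite{CG18}.
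\end{remark}

\section{Conclusion And Open Problems}

A prover who must split mass before seeing where a walk goes is constrained in one direction by samples and in the other by probes. Pairwise comparisons tie the two constraints together, and this is enough to verify every label-invariant property. We leave three questions open.
\begin{enumerate}
\item Our protocol trades rounds against communication. Can one have constantly many rounds and polylogarithmic communication at once, with an equally short proof?
\item For constant $\eps$, identity testing takes about $\sqrt{\log N}$ calls to a $\PCond$ oracle \cite{Nar21}, while we use $\tO(\log N)$. Can the rest of this gap, raised in \cite{BBCS26}, be closed with sublinear communication?
\item We made no attempt to optimise the powers of $1/\eps$. What is the right dependence on the accuracy?
\end{enumerate}

\begin{thebibliography}{CPSTY26}
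\small

\bibitem[BBCS26]{BBCS26} A.~Biswas, M.~Bun, C.~L.~Canonne and S.~Sivakumar. Interactive proofs for distribution testing with conditional oracles. \emph{ITCS}, 2026. Numbering follows the full version, arXiv:2511.22122.

\bibitem[CFGM13]{CFGM13} S.~Chakraborty, E.~Fischer, Y.~Goldhirsh and A.~Matsliah. On the power of conditional samples in distribution testing. \emph{ITCS}, 2013.

\bibitem[CG18]{CG18} A.~Chiesa and T.~Gur. Proofs of proximity for distribution testing. \emph{ITCS}, 2018.

\bibitem[CLW25]{CLW25} R.~Canetti, E.~Linder and C.~Wagaman. Refereed learning. arXiv:2510.05440, 2025.

\bibitem[CPSTY26]{CPSTY26} C.~L.~Canonne, S.~Polgar, A.~V.~Singh, S.~A.~Thyagarajan and J.~Q.~Yang. Verification of statistical properties: redefining the possible. arXiv:2611.26951, 2026.

\bibitem[CRS15]{CRS15} C.~L.~Canonne, D.~Ron and R.~A.~Servedio. Testing probability distributions using conditional samples. \emph{SIAM Journal on Computing} 44(3), 2015.

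\bibitem[DDTZ26]{DDTZ26} E.~Du, C.~Dwork, P.~Tankala and L.~Zhang. Differentially private verification of distribution properties. arXiv:2604.10819, 2026.

\bibitem[For87]{For87} L.~Fortnow. The complexity of perfect zero-knowledge. \emph{STOC}, 1987.

\bibitem[GL20]{GL20} O.~Goldreich and M.~Leshkowitz. On emulating interactive proofs with public coins. In \emph{Computational Complexity and Property Testing}, Springer, 2020.

\bibitem[GR20]{GR20} O.~Goldreich and D.~Ron. On the relation between the relative earth mover distance and the variation distance (an exposition). In \emph{Computational Complexity and Property Testing}, Springer, 2020.

\bibitem[GS86]{GS86} S.~Goldwasser and M.~Sipser. Private coins versus public coins in interactive proof systems. \emph{STOC}, 1986.

\bibitem[HK13]{HK13} T.~Holenstein and R.~K\"unzler. A protocol for generating random elements with their probabilities. arXiv:1312.2483, 2013.

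\bibitem[HMX10]{HMX10} I.~Haitner, M.~Mahmoody and D.~Xiao. A new sampling protocol and applications to basing cryptographic primitives on the hardness of NP. \emph{CCC}, 2010.

\bibitem[HR22]{HR22} T.~Herman and G.~N.~Rothblum. Verifying the unseen: interactive proofs for label-invariant distribution properties. \emph{STOC}, 2022.

\bibitem[HR23]{HR23} T.~Herman and G.~N.~Rothblum. Doubly-efficient interactive proofs for distribution properties. \emph{FOCS}, 2023.

\bibitem[HR25]{HR25} T.~Herman and G.~N.~Rothblum. How to verify any (reasonable) distribution property: computationally sound argument systems for distributions. \emph{ICLR}, 2025.

\bibitem[LFKN92]{LFKN92} C.~Lund, L.~Fortnow, H.~Karloff and N.~Nisan. Algebraic methods for interactive proof systems. \emph{Journal of the ACM} 39(4), 1992.

\bibitem[Nar21]{Nar21} S.~Narayanan. On tolerant distribution testing in the conditional sampling model. \emph{SODA}, 2021.

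\bibitem[Sha21]{Sha21} G.~Shafer. Testing by betting: a strategy for statistical and scientific communication. \emph{Journal of the Royal Statistical Society, Series A} 184(2), 2021.

\bibitem[Vil39]{Vil39} J.~Ville. \emph{\'Etude critique de la notion de collectif}. Gauthier-Villars, 1939.

\bibitem[VV11]{VV11} G.~Valiant and P.~Valiant. Estimating the unseen: an $n/\log(n)$-sample estimator for entropy and support size, shown optimal via new CLTs. \emph{STOC}, 2011.

\bibitem[VV16]{VV16} G.~Valiant and P.~Valiant. Instance optimal learning of discrete distributions. \emph{STOC}, 2016. arXiv:1504.05321.

\end{thebibliography}

\end{document}
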